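\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand\R{\mathbb{R}}
\newcommand\M{\mathcal{M}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\SE{SE}
\DeclareMathOperator\dist{dist}

\title{One Chain Suffices:\\ Noncrossing Unit Chains in Space are Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the universality theorems of linkage theory for the simplest possible linkage: one path of unit bars, with ball joints, that moves in $\R^3$ without crossing itself. For every compact connected semialgebraic set $S\subset(\R^3)^k$, there is such a chain in which $k$ joints trace a translate of $S$ to any prescribed accuracy. Moreover, the space of all configurations that the chain can reach, modulo rigid motions, is homotopy equivalent to $S$.

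The homotopy types of these spaces are therefore exactly those of the finite connected complexes. Every finitely presented group is the fundamental group of one of them, and it is undecidable whether a given one is simply connected. The theorem also holds for equilateral polygons. Even a component of the space of equilateral unknots can have any finite connected complex as a homotopy retract.

The main construction weaves $O(1/\delta)$ unit bars into a body that is rigid to within $\delta$, and whose contacts are so well separated that its remaining play adds no topology.
\end{abstract}

\section{Introduction}

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l}
\bf Linkage & \bf Sets drawn & \bf Space of motions\\ \hline
Graph in $\R^2$, crossings allowed & Compact semialgebraic & Copies of any compact\\
 & (see \cite{ADDELS}) & algebraic set \cite{KM,King}\\ \hline
Graph in $\R^2$, globally noncrossing & Compact semialgebraic \cite{ADDELS} & \\ \hline
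Noncrossing open chain in $\R^2$ or $\R^4$ & & Connected \cite{CDR,Streinu,CO}\\ \hline
Noncrossing unit chain in $\R^3$, & \bf Compact connected & \bf Homotopy type of any\\
open or closed & \bf semialgebraic, within $\eps$ & \bf finite connected complex\\ \hline
\end{tabular}
\caption{Earlier results (cited) and the results of this paper (bold).}
\label{tab:results}
\end{table}

A polygonal chain is a sequence of rigid bars joined end to end. With equal bars, ball joints, and no crossings, it is a basic model of a polymer. When it closes up, it is an equilateral stick knot. In both settings one wants to know how the chain can move from a given position \cite{DO,Calvo}.

\paragraph{Universality of linkages.}
For linkages on general graphs, the answer is that anything can happen. Kempe \cite{Kempe} proposed a linkage for drawing any bounded piece of an algebraic curve. Following ideas of Thurston, Kapovich and Millson \cite{KM} proved that every closed connected manifold is a component of the configuration space of a planar linkage; see also King \cite{King}. This is the mechanical counterpart of Mn\"ev's theorem \cite{Mnev}. Abel, Demaine, Demaine, Eisenstat, Lynch, and Schardl \cite{ADDELS} showed that drawing power survives when crossings are forbidden, even if all bars have unit length. All of these constructions store the target set in the graph, whose many cycles impose the equations.

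\paragraph{Chains.}
An open chain has no cycles. In the plane it can always be straightened \cite{CDR,Streinu}, and the same holds in four or more dimensions \cite{CO}. In $\R^3$, Cantarella and Johnston \cite{CJ} and Biedl et al.\ \cite{Biedl} used bars of unequal lengths to build chains that cannot be straightened. Alt, Knauer, Rote, and Whitesides \cite{AKRW} proved reachability PSPACE-complete, and Glass et al.\ \cite{Glass} formed a nearly rigid frame from one chain, again with unequal lengths. These results concern which configurations lie in the same component. The topology of the components has been studied for short polygons, notably by Calvo \cite{Calvo}. We know of no earlier universality theorem for chains, even with arbitrary bar lengths.

\paragraph{Our results: no cycles.}
We show that the ban on crossings can replace the graph altogether; see Table~\ref{tab:results}. Our linkage is a path of unit bars, and the target set is encoded only in the number of bars and their starting position. Its \emph{motion space} is the set of configurations that it can reach, with rigid motions factored out.
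\begin{enumerate}
\item One unit chain draws any compact connected semialgebraic set to any accuracy, and its motion space has the homotopy type of that set (Theorem~\ref{thm:universal}). The chain may be open or closed.
\item The homotopy types of motion spaces are exactly those of the finite connected complexes. Deciding whether a motion space is simply connected is impossible (Theorem~\ref{thm:types}).
\item Equilateral unknots have the same drawing power, and every finite connected complex is a homotopy retract of the motion space of one of them (Theorem~\ref{thm:unknot}). In contrast, the space of smooth unknots deformation retracts onto the round circles \cite{Hatcher}.
\end{enumerate}
Some error in the drawing is unavoidable, because up to congruence there are only countably many motion spaces.

As in \cite{ADDELS}, we first build a mechanism from parts that are declared rigid, and then implement the rigidity. The chain takes an Euler tour of the mechanism. Where it passes between two parts, one of its own joints lies on their hinge. Inside a part, its strands are woven into a \emph{nest}, which contacts keep nearly rigid.

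In particular our chains cannot be straightened; compare the questions on unit chains in \cite{DO}. But confinement alone does not determine a homotopy type. A nest always has some play, and the space of its small motions could have complicated topology. We build nests so sparse that every possible collision is a transverse crossing, described to sufficient accuracy by a linear inequality. All of the play can then be contracted at once.

\section{Description of the Main Construction}

\subsection{Definitions: Chains and Their Motions}

\begin{definition}[Unit Chains]
A \emph{unit chain} is a sequence of \emph{joints} $v_0,\dots,v_n\in\R^3$ whose \emph{bars} $v_{i-1}v_i$ have length $1$. In a \emph{closed} chain, $v_n$ and $v_0$ are the same joint; otherwise the chain is \emph{open}. A family of chains is \emph{noncrossing} if bars meet only when they are consecutive, and then only at their common joint. A \emph{motion} is a path of noncrossing families of unit chains. A joint is \emph{bent} if its angle lies strictly between $20^\circ$ and $160^\circ$.
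\end{definition}

\begin{definition}[Motion Space]
Let $P$ be a noncrossing unit chain with $v_0,v_1,v_2$ not collinear. Its \emph{clamp} consists of the point $v_0$, the open ray from $v_0$ through $v_2$, and the open half-plane bounded by the line $v_0v_2$ that contains $v_1$. The \emph{motion space} $\M(P)$ is the component of $P$ in the space of noncrossing unit chains with the same graph and the same clamp. For a list $X$ of $k$ joints, $\pi_X:\M(P)\to(\R^3)^k$ records their positions.
\end{definition}

The clamp only removes the group $\SE(3)$ of rigid motions, which acts simply transitively on clamps.

\begin{theorem}[Universality of Unit Chains]\label{thm:universal}
Let $S\subset(\R^3)^k$ be nonempty, compact, connected, and semialgebraic, and let $\eps>0$. There exist a noncrossing open unit chain $P$, a list $X$ of $k$ joints, a translation $T$ of $(\R^3)^k$, and a continuous map $\iota:S\to\M(P)$ with the following properties.
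\begin{enumerate}
\item $\pi_X\circ\iota=T|_S$, and all of $\pi_X(\M(P))$ lies within $\eps$ of $T(S)$.
\item The map $\iota$ is a homotopy equivalence.
\item Without the clamp, the component of $P$ is homeomorphic to $\SE(3)\times\M(P)$.
\end{enumerate}
There is also a closed unit chain with these properties.
\end{theorem}

\subsection{Specification of the Nest Theorem}

For bars $b=pq$ and $b'=p'q'$, put $G(b,b')=\det(p-p',\,q-p,\,q'-p')$. This vanishes exactly when the bars are coplanar.

\begin{definition}[Tidy Families]
Fix $\delta>0$. Two bars without a common joint are \emph{close} if their distance is at most $2\delta$. A family of chains is \emph{$\delta$-tidy} if
\begin{itemize}
\item[(T1)] each joint is more than $10\delta$ from every bar not incident to it, and
\item[(T2)] every close pair satisfies $|G|\ge\delta^{1.9}$.
\end{itemize}
\end{definition}

\begin{definition}[Bodies and Fittings]
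A \emph{body} is a finite union of closed balls of radius $10$ whose centers are connected by steps of length at most $1$. It may carry \emph{fittings} of two kinds.
\begin{itemize}
\item A \emph{lead} is a unit bar in one of the balls. One end is its \emph{terminal}, and the other lies in the open ball.
\item A \emph{spike} is a bent chain of two unit bars, with both ends in one open ball and its middle joint outside that ball. Each bar protrudes by at most $1/5$, and its line meets the ball in a chord of length at least $2$.
\end{itemize}
We require that the fittings be finite in number and disjoint, and that no joint of one lie on the line of a bar of another.
\end{definition}

\begin{theorem}[Nest Theorem]\label{thm:nest}
Let $B$ be a body with fittings, whose leads are grouped into one or more pairs, and let $\lambda>0$. There is a compact set $K$ in the interior of $B$ such that the following holds for all sufficiently small $\delta>0$. There is a noncrossing family of open unit chains, called \emph{strands}, one joining each pair of terminals, such that:
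\begin{enumerate}
\item The strands contain all fittings, and their other bars lie in $K$. Each strand has an even number of bars, at least eight, and all of its inner joints are bent.
\item The family is $\delta$-tidy.
\item If a motion keeps every joint within $\delta$ of its starting position, then it ends with every joint within $\lambda\delta$ of its image under one common rigid motion.
\end{enumerate}
\end{theorem}

We call such a family a \emph{nest}.

\subsection{Roadmap}

Section~\ref{sec:prelim} has two preliminary lemmas, and Section~\ref{sec:mechanism} builds the hinged mechanism. Section~\ref{sec:universal} derives all of our results from the statement of the Nest Theorem. Section~\ref{sec:nest} proves the Nest Theorem.

\section{Preliminaries}\label{sec:prelim}

\begin{lemma}[Collisions in a Tidy Family]\label{lem:tidy}
Displace each joint of a $\delta$-tidy family by at most $\delta$. The result is noncrossing if and only if $G\ne0$ for every pair that was close. In particular, a $\delta$-tidy family is noncrossing.
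\end{lemma}

\begin{proof}
Afterwards each joint is more than $8\delta$ from every nonincident bar. Thus consecutive bars do not overlap. Two other bars can meet only if they were close and now have $G=0$. Conversely, suppose that a close pair becomes coplanar. Its distance is at most $4\delta$. The distance between disjoint coplanar segments is attained at an endpoint, so these two bars must meet.
\end{proof}

Let $S\subset\R^N$ be compact and semialgebraic, and let $D$ be a closed ball whose interior contains the closed $\eps$-neighborhood of $S$. Write $S=\bigcup_i\bigcap_j\{f_{ij}\ge0\}$ with finitely many polynomials $f_{ij}$ \cite[Theorem 2.7.2]{BCR}. Then
\[
\varphi=\prod_i\sum_j\max(0,-f_{ij})^3
\]
is a nonnegative semialgebraic $C^2$ function on $D$ with zero set $S$. Such a function has finitely many critical values, and its sufficiently small sublevel sets deformation retract onto its zero set; see \cite{Durfee} and \cite[Chapter 9]{BCR}. So we can fix $c>0$ such that $\{\varphi\le3c\}$ lies within $\eps$ of $S$, no critical value lies in $(0,3c]$, and $S\hookrightarrow\{\varphi\le c\}$ is a homotopy equivalence.

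Say that $g\in C^1(D)$ \emph{cuts out} $S$ if
\[
g>0\text{ on }\{\varphi\le c\},\qquad g<0\text{ on }\{\varphi\ge3c\},\qquad
\nabla g\cdot\nabla\varphi<0\text{ on }\{c\le\varphi\le3c\}.
\]

\begin{lemma}\label{lem:cut}
The functions that cut out $S$ form an open subset of $C^1(D)$ that contains a polynomial. For each such function $g$, the inclusion $S\hookrightarrow\{g>0\}$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The conditions are strict inequalities on compact sets. They hold for $2c-\varphi$, and polynomials are $C^1$-dense. The flow of $-\nabla\varphi$, stopped at level $c$, deformation retracts $\{g>0\}$ onto $\{\varphi\le c\}$.
\end{proof}

\section{Hinged Mechanisms}\label{sec:mechanism}

A \emph{mechanism} consists of finitely many \emph{links}, each a copy of $\R^3$ placed by a rigid motion. One link, the \emph{ground}, is fixed. A \emph{hinge} identifies a line in one link pointwise with a line in another; this line is its \emph{axis}. A \emph{pen} is a marked point of a link. A \emph{crank} is a link hinged to the ground along a vertical axis. For now, links have no shape and cannot collide.

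The next lemma uses the pantograph and the Peaucellier inversor for arithmetic, as in \cite{KM}. The idea of supplying a parameter through the position of a pin is taken from \cite{ADDELS}.

\begin{lemma}[Mechanism]\label{lem:mechanism}
Let $F(x,t)$ be a homogeneous polynomial of degree $d\ge2$ on $\R^{3k}\times\R$. There is a connected mechanism with $k$ distinct pens, each on a hinge axis of its own link that is not shared with the ground. It depends on $t$ only in that some vertical axes in the ground are translated by $(t,0,0)$. It has placements $R(x,t)$, analytic near $(0,0)$, such that:
\begin{enumerate}
\item In $R(x,t)$, the pens are displaced by $x$.
\item At $R(0,0)$, every infinitesimal motion that fixes the ground and the pens is zero.
\item One crank, the \emph{output}, has turned through an angle $\alpha(x,t)=F(x,t)+O(|(x,t)|^{d+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
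We add links in groups. Each group is placed by the inverse function theorem, given the pens and the earlier links. This ensures Properties 1 and 2.

\emph{Reading the pens.}
Mount each pen $p$ at the end of an arm of three links, hinged in series from the ground, whose hinges give $p$ independent velocities. Now join the last link of the arm to the ground by five new links and six hinges in series. The first three axes pass through $p$ in independent directions. The next two pass through a point $q$, in directions that form a basis together with $p-q$. The sixth is vertical and skew to the line $pq$.

The six infinitesimal rotations are independent. Indeed, only the sixth moves $p$ along $p-q$; the fourth and fifth give $p$ independent velocities; and the first three are independent and fix $p$. So the six angles are determined. The last new link is a crank carrying $q$, and $|p-q|$ stays constant. The differential of its angle is therefore a nonzero multiple of $(p-q)\cdot dp$. Do this for three independent vectors $p-q$ at each pen. The resulting crank angles $\alpha_1,\dots,\alpha_{3k}$ are local coordinates for $x$.

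\emph{Planar arithmetic.}
Identify vertical lines with complex numbers. Call a germ $z(x,t)$ \emph{computable} if, after adding more groups, it is the position of a vertical line carried by a horizontally moving link. The ground supplies the constants and $t$.

Suppose that $p$ and $q$ are computable and initially distinct. A \emph{dyad} $p$--$a$--$q$ consists of two new links, hinged at $p$, $a$, and $q$, where $a$ starts off the line $pq$. It makes every point of these links computable.

For real $\mu\ne0,1$, the points $a'=\mu p+(1-\mu)a$ and $a''=\mu a+(1-\mu)q$ belong to the two links. A second dyad completes the parallelogram and computes
\[
a'+a''-a=\mu p+(1-\mu)q .
\]
Two such operations with constant $q$ give any translation, which removes the need for initial distinctness. So the computable germs form a real vector space.

If $p$ is initially nonzero, take mirror-image dyads $0$--$a$--$p$ and $0$--$b$--$p$, with $a$ generic. A third dyad completes the rhombus on $a,p,b$, and its new vertex is $(|a|^2-|a-p|^2)/\bar p$. Thus $1/\bar p$ is computable.

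\emph{Polynomials.}
Let $J$ be the space of computable germs modulo terms of degree greater than $d$. Suppose that $w\in J$ vanishes at the origin. For every real $\mu$, the space $J$ contains $1/(1-\mu\bar w)=\sum_{j\le d}\mu^j\bar w^j$. By Vandermonde's determinant, it contains each $\bar w^j$. Hence $J$ is closed under conjugation and squaring, and so under products and real parts.

The cranks supply $ie^{i\alpha_j}$, so $J$ contains the local coordinates $\sin\alpha_1,\dots,\sin\alpha_{3k},t$. It therefore contains every real polynomial. Take a computable $z=F+O(|(x,t)|^{d+1})$. Join it to the constant $1+i$ by a dyad whose middle hinge starts at $1$. The link hinged at $1+i$ turns through the angle $\operatorname{Re}z+O(|z|^2)$, and is the output.
\end{proof}

\section{Universality of Unit Chains}\label{sec:universal}

\subsection{Simulating a Mechanism with One Chain}\label{sec:simulate}

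Fix $S$ and $\eps$, and use the notation of Section~\ref{sec:prelim}. Choose a polynomial $f$ that cuts out $S$. Apply Lemma~\ref{lem:mechanism} to $F(x,t)=t^df(x/t)$, where $d=\max(2,\deg f)$. We will choose $t$, then $\lambda$, then $\delta$, each positive and sufficiently small.

As $t\to0$, the function $t^{-d}\alpha(tx,t)$ tends to $f$ in $C^1(D)$, so it cuts out $S$. We use the placements $R(tx,t)$ for $x\in D$, and enlarge the mechanism by the factor $1/t$. The pens are then displaced by exactly $x$.

\paragraph{Step 1: Give the links shapes.}
Before enlarging, and at $(x,t)=(0,0)$, choose two \emph{sites} on each hinge axis. Make all sites distinct, and include the pens among them. Choose one further point $q$ off the output axis, the \emph{stop}, and let $n$ be the direction in which the output moves it.

Draw a polygonal tree in each link. The trees are disjoint, with the following exceptions. At each site, the trees of the two hinged links share a leaf, which they approach along the axis from opposite sides. At $q$, the trees of the ground and the output share a leaf in the same way, along a line perpendicular to $n$. Such trees exist by general position. For small $t$, shift the affected leaf edges of the ground along with their axes.

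Now enlarge. Replace each tree by a body whose balls are centered along it. The last center on a leaf edge is at distance $10$ from its site, or $10.1$ from the stop.

For $x\in D$, points of the bodies move by $O(1)$, whereas edges of different trees that share no leaf are $\Omega(1/t)$ apart. Near a site, the two bodies are invariant under rotation about the axis. The output body moves by only $O(t^{d-1})$. So for small $t$ and all $x\in D$, the bodies meet only at the sites.

\paragraph{Step 2: Add fittings.}
At each site, give both bodies a lead with that site as terminal, tilted about $20^\circ$ from the axis. Tilt the two leads in roughly perpendicular planes. Since the links rotate by $O(t)$, these two leads and the axis have independent directions for all $x\in D$.

Give the ground and the output one spike each. At output angle zero, the first bars of the spikes cross at $q$. They lie in the plane normal to $n$, at angle $15^\circ$ to the line of centers, and each extends $1/20$ beyond $q$. The second bars return to their bodies at angle $25^\circ$ to the first, on opposite sides of that plane. Neither spike meets another body. A slight change in the directions of the leads gives the general position required of fittings.

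For small $t$ and $x\in D$, only the first bars of the spikes can collide. They do so exactly when their determinant $G$ vanishes, and this persists under small perturbations. With the right sign, this determinant is a function of the output angle that vanishes at zero and has positive derivative. As a function of $x$, it therefore cuts out $S$. Fix $t$.

\paragraph{Step 3: Thread the chain.}
Form the multigraph whose vertices are the bodies and whose edges are the sites. It is connected and all its degrees are even. An Euler circuit groups the leads of each body into pairs. For an open chain, cut the circuit in the ground and add two more leads, with terminals at the centers of two distant ground balls.

Fill every body with a nest from Theorem~\ref{thm:nest}, using the same $\lambda$ and $\delta$. The strands join into one unit chain. Number its joints beginning with a strand of the ground, so that all terminals have even index. Let $z(x)$ be this chain when each nest is carried rigidly by its link. Let $X$ list the joints at the pens, and let $T(x)$ be their positions in $z(x)$.

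\subsection{Determining the Motion Space}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Implicit constants may depend on the enlarged mechanism, but not on $\lambda$ or $\delta$.

\emph{Coordinates.}
Describe a unit chain near $z(x)$ as follows. At an even joint, record its displacement $\nu_i\in\R^3$. At an odd joint, record its signed distance $\nu_i\in\R$ from the plane of $z_{i-1}(x),z_i(x),z_{i+1}(x)$. Odd joints are bent, so this number and the positions of the two neighbors determine the joint locally.

Require $\nu_i=0$ at the pens, so that $x$ can be read from the chain. Impose the clamp by requiring that $\nu_0=0$, $\nu_1=0$, and $\nu_2$ be parallel to $z_2-z_0$. We obtain a chart $\Phi(x,\nu)$ for the clamped unit chains, with crossings allowed.

Let $|\nu|=\max_i|\nu_i|$. There is an absolute constant $c_1>0$ such that $|\nu|\le c_1\delta$ keeps every joint within $\delta$ of its place in $z(x)$. Each joint depends on $x$ and at most three of the $\nu_i$. Its first and second derivatives are bounded independently of the number of bars.

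For each close pair $e$ within a nest, let $g_e(x,\nu)$ be its determinant, signed so that $g_e(x,0)>0$. This last value does not depend on $x$, and is at least $\delta^{1.9}$. Let $g_*(x,\nu)$ be the determinant at the stop, so that $g_*(\cdot,0)$ cuts out $S$. Apart from fittings, the nests lie in fixed compact subsets of the interiors of their bodies. By Lemma~\ref{lem:tidy}, for small $\delta$ and $|\nu|\le c_1\delta$, the chain $\Phi(x,\nu)$ is noncrossing exactly when $g_*$ and all the $g_e$ are nonzero. Put
\[
W=\{(x,\nu): x\in D,\ |\nu|<c_1\delta,\ g_*>0,\ g_e>0\text{ for all }e\},
\qquad W_0=W\cap\{\nu=0\}.
\]
For small $\delta$ we have $\varphi(x)<3c$ throughout $W$. Thus $x$ lies within $\eps$ of $S$, and $W$ is open.

\emph{Contracting the play.}
Let $(x,\nu)\in W$, $0\le s\le1$, and $x'\in D$. The bound on second derivatives, together with the constancy of $g_e(\cdot,0)$, gives
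\begin{equation}\label{eq:star}
g_e(x',(1-s)\nu)\ \ge\ (1-s)\,g_e(x,\nu)+s\delta^{1.9}-O(s\delta^2)-O(\delta|x'-x|).
\end{equation}
For a large constant $A$, define
\[
H_s(x,\nu)=\bigl(x-sA\delta\,\nabla\varphi(x),\ (1-s)\nu\bigr).
\]
By \eqref{eq:star}, every $g_e$ stays positive along this path when $\delta$ is small. If $\varphi(x)\le c$, then $g_*$ stays positive because the path has length $O(A\delta)$. Otherwise its derivative in $s$ is at least $\Omega(A\delta)-O(\delta)$, which is positive for large $A$. So $H_s$ maps $W$ into $W$ and $W_0$ into $W_0$, and $H_1(W)\subseteq W_0$. It follows that $W_0\hookrightarrow W$ is a homotopy equivalence. By Lemma~\ref{lem:cut}, so is $S\hookrightarrow W$. In particular, $W$ is connected.

\emph{The chain cannot leave $W$.}
Let $(x,\nu)\in W$. By \eqref{eq:star} with $x'=x$, the path $s\mapsto\Phi(x,s\nu)$ restricts to a motion of each nest, in which no joint moves by more than $\delta$. By the Nest Theorem, each nest ends within $\lambda\delta$ of a rigidly moved copy.

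These rigid motions place the links within $O(\delta)$ of their placements for $z(x)$. The new placements match the two copies of every site, and put the pens at $T(x)$, up to $O(\lambda\delta)$. Because of the clamp, they also fix the ground up to $O(\lambda\delta)$. These conditions have injective differential by Property 2 of Lemma~\ref{lem:mechanism}, which persists for small $t$. So the new placements are within $O(\lambda\delta+\delta^2)$ of the old ones, and $|\nu|=O(\lambda\delta+\delta^2)$. Choosing $\lambda$ and then $\delta$ small gives $|\nu|\le c_1\delta/2$ throughout $W$.

At each boundary point of $W$, therefore, one of the determinants vanishes and the chain crosses itself. Thus $\Phi(W)$ is a whole component of the space of clamped noncrossing chains. Take $\iota(x)=z(x)$ and any $P\in\iota(S)$. This proves Properties 1 and 2. The angle at $v_1$ stays bounded away from $0$ and $\pi$ on $\Phi(W)$. Hence $\SE(3)\cdot\Phi(W)$ is both open and closed among all noncrossing chains, which proves Property 3.
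\end{proof}

\subsection{Homotopy Types, Undecidability, and Unknots}

\begin{theorem}[Homotopy Types]\label{thm:types}
For open unit chains, and also for closed ones, the homotopy types of motion spaces are exactly those of the finite connected simplicial complexes. No algorithm decides whether $\M(P)$ is simply connected, given a unit chain $P$ with algebraic coordinates.
\end{theorem}

\begin{proof}
A motion space is a connected semialgebraic set, so it has the homotopy type of a finite connected complex. Conversely, every such complex embeds as a compact semialgebraic subset of some $\R^{3k}$, and Theorem~\ref{thm:universal} applies.

Now let a finite group presentation be given. Effective semialgebraic triangulation \cite{BPR} enumerates all motion spaces for a fixed rational clamp, each with an algebraic sample point and a presentation of its fundamental group. Search in parallel for Tietze transformations from one of these presentations to the given one. The search ends, by the first claim. An algorithm for simple connectivity would therefore decide whether a finitely presented group is trivial, contrary to the Adian--Rabin theorem \cite{Rabin}.
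\end{proof}

The closed chain of Theorem~\ref{thm:universal} may be knotted. To obtain an unknot we double an open chain, as in \cite{Biedl}.

\begin{theorem}[Unknots]\label{thm:unknot}
For $S$ and $\eps$ as in Theorem~\ref{thm:universal}, there is an unknotted closed unit chain $Q$ that satisfies Property 1 of that theorem, and for which $\iota:S\to\M(Q)$ has a left homotopy inverse.
\end{theorem}

\begin{proof}
Take the open chain of Section~\ref{sec:simulate}. In each nest, choose velocities $\zeta_i$ for the joints that preserve bar lengths to first order. At a site, use the same unit vector along the axis for both nests. The velocities at the other even joints are free, and so are the normal components at the odd joints. For a generic choice, $\zeta_i$ is transverse to the plane of the two bars at each joint, and the linear interpolation of $\zeta$ along a bar is never parallel to that bar. At the sites, transversality holds for all $x\in D$ by our choice of leads.

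Make a second copy of each strand, with the even joints displaced by $\eta\zeta_i$ and the odd ones by $\eta\zeta_i+O(\eta^2)$, preserving unit lengths. Let the links carry these copies. Their terminals lie on the hinge axes, so they form a second chain for every $x\in S$. For small $\eta$, the two chains run along the sides of an embedded ribbon, uniformly in $x\in S$.

Cap each end of the ribbon with a thin isosceles triangle whose long sides have length $1$. For generic end velocities and generic directions of the caps, they miss the rest of the ribbon and each other. They lie inside the ground body, so they serve for every $x$. The boundary of the resulting disk is an unknotted unit chain $Q(x)$, continuous in $x\in S$.

Take $Q=Q(x_0)$, where $P=z(x_0)$. Forgetting the added bars gives a map $\M(Q)\to\M(P)$. Its composition with $x\mapsto Q(x)$ is the homotopy equivalence of Theorem~\ref{thm:universal}. Both claims follow.
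\end{proof}

\section{Combs and the Main Construction}\label{sec:nest}

It remains to prove the Nest Theorem. We specify some short pieces, show that any strands containing them are nearly rigid, and then connect the pieces tidily.

Fix a small $\theta>0$, put $\tau=\theta^3$, and let $\delta$ be small in terms of $\theta$. In Sections~\ref{sec:pieces} and~\ref{sec:rigid}, implicit constants may depend on the body, but not on $\theta$ or $\delta$.

\subsection{The Pieces}\label{sec:pieces}

We treat each ball of the body separately. Center it at the origin, and write $B_r$ for the concentric closed ball of radius $r$.

Call $(p,u)$ \emph{admissible} if $p$ lies in the middle half of a unit segment $\sigma\subset B_{10}$ with unit direction $u$. Then $|p|^2\le100-3/16$, so $|p|<9.991$. Choose unit vectors $d_1,d_2$ within angle $1/20$ of $-p$, or of any fixed vector if $p=0$, such that $|\det(u,d_1,d_2)|\ge c_0$. This is possible with an absolute constant $c_0>0$.

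\begin{construction}[Comb]
Let $d$ be $d_1$ or $d_2$, and let $n$ be a unit normal to $u$ and $d$. The \emph{spine} of the comb is the bar $\sigma+\theta d$. Its \emph{rulings} are the lines
\[
L_r=p+\theta d+ru+\R\,(d+rn),\qquad |r|\le\theta .
\]
They cross the spine and lie on a hyperbolic paraboloid. For each integer $j$ such that $r=20j\delta/c_0$ is in this range, take the unit segment of $L_r$ that extends a length $\ell_j\in[0.001,0.002]$ behind the spine, on the side of $-d$. Translate it by $(-1)^j\theta\delta\,n+w_j$, where $|w_j|\le\theta\delta/10$. The result is a \emph{tooth}. The parameters $\ell_j$ and $w_j$ will be chosen in Section~\ref{sec:connect}.
\end{construction}

The spine and the teeth lie in the open ball. The line of each tooth passes within $0.6$ of the origin. The teeth of one comb lie in parallel planes more than $19\delta$ apart. Taking $n$ as the upward direction, they pass alternately above and below the spine.

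Choose a finite $\tau/10$-dense set of admissible pairs, and build both combs for each. Also choose finitely many \emph{probes} in the open ball. These are single unit bars and bent unit chains with three bars. They are chosen to approximate, joint by joint within $\tau/10$, every unit segment in $B_{10}$ and every three-bar unit chain in $B_9$ with angles in $[30^\circ,150^\circ]$.

The spines, probes, and fittings of the whole body are the \emph{fixed pieces}; they do not depend on $\delta$. Translate each comb and each probe by a generic vector much shorter than $\tau$. We then have the following general position.
\begin{itemize}
\item[(GP)] The fixed pieces are disjoint, and no joint of one lies on the line of a bar of another. No ruling contains a fixed joint or lies on the paraboloid of another comb.
\end{itemize}
For the last assertion, note that a hyperbolic paraboloid contains at most one line in each direction. So the translations that put a ruling on it form a set of dimension at most two.

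\subsection{Rigidity}\label{sec:rigid}

Consider any noncrossing family of strands that contains all fixed pieces and teeth. Assume that its inner joints are bent, and that each bar outside the spikes lies in one of the balls. Apply a motion that keeps every joint within $\delta$ of its starting position.

Let $\xi_b$ be the final displacement along a bar $b$, extended affinely to its original line. For any point $p$, let $\xi_b(p)$ be its value at the nearest point of that line. In a bounded region, both $\xi_b$ and its derivative are $O(\delta)$. We write $\approx$ for equality up to $O(\theta\delta)$. For vectors, $a\equiv_u a'$ means $u\times(a-a')\approx0$.

We use the linearized contact constraint familiar from self-touching linkages \cite{CDR2}. Suppose that bars $b,b'$ have directions bounded away from parallel, and that their common perpendicular $qq'$ has both feet bounded away from the ends. Write $q'-q=hm$, where $m$ is a unit vector and $0<h\le\delta$. The signed distance between the two lines cannot vanish during the motion, since the bars would then meet. Its final value is $h+m\cdot(\xi_{b'}(q')-\xi_b(q))+O(\delta^2)$. Hence
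\begin{equation}\label{eq:contact}
m\cdot\xi_b(q)\ \le\ m\cdot\xi_{b'}(q')+h+O(\delta^2).
\end{equation}

Say that a bar is \emph{near} $(p,u)$ if it passes within $\tau$ of $p$, its direction is within $\tau$ of $\pm u$, and both its ends are at least $1/5$ from $p$.

\begin{lemma}[Comb]\label{lem:comb}
Let $(p,u)$ be admissible. Take either comb of a chosen pair within $\tau/10$ of it, with spine $a$ and normal $n$. For every bar $b$ near $(p,u)$, the comb has a tooth $c$ such that
\[
n\cdot\xi_b(p)\approx n\cdot\xi_c(p)\approx n\cdot\xi_a(p).
\]
Consequently, any two bars $b,b'$ near $(p,u)$ satisfy $\xi_b(p)\equiv_u\xi_{b'}(p)$.
\end{lemma}

\begin{proof}
Let $h(r)$ be the signed distance from the line of $b$ up to $L_r$. Directly from the formula for $L_r$,
\[
h(r)=-\theta r+O(\theta^3),\qquad h'(r)=O(\theta).
\]
The feet of the common perpendicular are within $O(\theta)$ of $p$, and its direction is within $O(\theta)$ of $n$. The same is true of the common perpendicular of a tooth and the spine.

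As $r$ runs from $-\theta$ to $\theta$, the distance $h$ goes from about $\theta^2$ to about $-\theta^2$. Between successive even teeth, the signed distance from $b$ changes by $O(\theta\delta)$. It is never zero, because the strands are noncrossing. So some even tooth $c$ passes below $b$ at distance $O(\theta\delta)$. It also passes above $a$ at distance $O(\theta\delta)$. Likewise, some odd tooth $c'$ passes just above $b$ and just below $a$. Applying \eqref{eq:contact} four times gives, up to $O(\theta\delta)$,
\[
n\cdot\xi_a(p)\le n\cdot\xi_c(p)\le n\cdot\xi_b(p)\le n\cdot\xi_{c'}(p)\le n\cdot\xi_a(p).
\]
This proves the first claim. The normals of the two combs are uniformly independent and perpendicular to $u$ up to $O(\tau)$, which proves the second.
\end{proof}

The next lemma is an approximate, infinitesimal relative of the Beckman--Quarles theorem \cite{BQ}. Its third step uses the doubling argument of Hyers \cite{Hyers}.

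\begin{lemma}[Rigidity]\label{lem:rigid}
At the end of the motion, every joint is within $O(\theta\delta)$ of its image under one common rigid motion.
\end{lemma}

\begin{proof}
We first work in one ball.

\emph{Lines.}
Let $L$ be a line with direction $u$ that contains a unit segment of $B_{10}$. Suppose that two such segments differ by a shift of at most $1/4$. Their middle halves share two points at distance $1/4$. By Lemma~\ref{lem:comb}, bars approximating these segments have the same normal displacement at both points, up to $O(\theta\delta)$, and hence along all of $L\cap B_{10}$. Any two unit segments of this chord are connected by at most $80$ such shifts, and probes approximate all the intermediate ones. So there is an affine field $\xi_L=O(\delta)$ such that $\xi_b\equiv_u\xi_L$ for every bar $b$ within $\tau/5$ of a unit segment of $L\cap B_{10}$.

\emph{Points.}
For $p\in B_6$, put $\xi(p,u)=\xi_{p+\R u}(p)$. If $u$ and $w$ make an angle in $[30^\circ,150^\circ]$, some probe has a joint approximating $p$ with bars approximating these directions. The two bars have the same displacement at that joint, so
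\begin{equation}\label{eq:incidence}
(u\times w)\cdot\bigl(\xi(p,u)-\xi(p,w)\bigr)\approx0 .
\end{equation}
Applied to the coordinate directions, this gives a vector $V(p)=O(\delta)$ with $V(p)\equiv_{e_i}\xi(p,e_i)$ for $i=1,2,3$. Any unit vector $u$ has a coordinate of magnitude at least $1/\sqrt3$. Applying \eqref{eq:incidence} to $u$ and the other two coordinate directions shows that $V(p)\equiv_u\xi(p,u)$. It follows that, in $B_6$:
\begin{itemize}
\item[(a)] along each line, the normal part of $V$ is affine up to $O(\theta\delta)$;
\item[(b)] $(p-q)\cdot(V(p)-V(q))\approx0$ whenever $|p-q|=1$.
\end{itemize}
For (b), take a three-bar probe whose middle bar approximates $pq$. Its two bent joints are displaced by $V(p)$ and $V(q)$, up to $O(\theta\delta)$, and their distance is preserved.

\emph{Rhombi.}
For unit vectors $u,v$ and $|p|\le3$, put
\[
\Delta=V(p+u+v)-V(p+u)-V(p+v)+V(p).
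\]
Suppose first that $|u\cdot v|\le1/2$. By (b), we have $u\cdot\Delta\approx0$ and $v\cdot\Delta\approx0$. By (a), applied to the two diagonals, we have $(u\times v)\cdot\Delta\approx0$. Thus $\Delta\approx0$. In general, write $v=v_1+v_2$ with unit vectors $v_i$ such that $u\cdot v_i=u\cdot v/2$. This gives $\Delta\approx0$ for all unit $u,v$ and $|p|\le2$. Every vector in $B_2$ is a sum of two unit vectors, so
\[
V(x+y)-V(x)-V(y)+V(0)\approx0\qquad(x,y\in B_2).
\]
Write $V(x)=V(0)+Ax+E(x)$, where the matrix $A$ is chosen so that $E(e_i)=0$. For $x\in[0,1]^3$, write $2x=x'+y$ with $x'\in[0,1]^3$ and $y\in\{0,1\}^3$. Then $2E(x)\approx E(x')$. Since $E$ is bounded, taking suprema gives $E\approx0$ on the cube. Taking differences gives $E\approx0$ on $B_1$. By (b), the symmetric part of $A$ is $O(\theta\delta)$. Hence $V\approx\kappa$ on $B_1$, for an infinitesimal rigid motion $\kappa$ of size $O(\delta)$.

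\emph{All joints.}
The line of every tooth meets $B_1$ in a chord longer than $1$. By the first step, the normal displacement of every tooth of this ball therefore agrees with $\kappa$, up to $O(\theta\delta)$. Lemma~\ref{lem:comb} now gives $\xi_b(p)\equiv_u\kappa(p)$ whenever $b$ is near an admissible pair $(p,u)$. Every bar in the ball, and every bar of a spike on it, has two such points at least $1/5$ apart. So $\xi_b\equiv_u\kappa$ along the whole bar.

Two balls whose centers are at most $1$ apart both contain probes approximating the edges of a unit regular tetrahedron. Their fields $\kappa$ thus agree up to $O(\theta\delta)$, and one field serves the whole body. At a bent joint, the displacement agrees with $\kappa$ modulo each of two uniformly independent directions, so it is $\approx\kappa$. At a terminal, the remaining tangential component is fixed by the length of the lead. Finally, the rigid motion $\exp\kappa$ displaces points by $\kappa+O(\delta^2)$.
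\end{proof}

\subsection{Connecting the Pieces}\label{sec:connect}

Choose $\theta$ so small that the error in Lemma~\ref{lem:rigid} is at most $\lambda\delta$. From now on, constants may depend on $\theta$. To finish the proof of the Nest Theorem, we join the $O(1/\delta)$ pieces into tidy strands.

We use the Lov\'asz Local Lemma in the following form \cite{MR}. Let finitely many events be determined by independent variables. Suppose that, for each event, the events sharing a variable with it (including itself) have total probability at most $1/8$. Then with positive probability none of them occurs.

\paragraph{Random connectors.}
Choose all $\ell_j$ and $w_j$ independently and uniformly. Begin and end each strand with its leads, and list all other pieces in any order along the first strand.

Shrink the balls slightly, so that their interiors still contain the spines, the probes, all possible teeth, and the ends at which fittings are to be connected. Let $K$ be their union. A \emph{connector} is a unit chain joining two consecutive pieces. It is \emph{legal} if each of its bars lies inside a shrunken ball, and all of its joints are bent, including the two that it shares with the pieces.

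There are legal connectors of either parity with at least eight bars: zigzag from each end toward a center, and then along the centers. Legality is an open condition, and the endpoint map is a submersion at a bent chain. By compactness, we can choose a bounded number of bars for which a walk with independent uniform steps is legal and arrives at the required point with density bounded below. Let the connector be this walk, conditioned on being legal and on arriving there. Choose the parities so that every strand has even length. Each connector is generated from its two adjacent pieces and one further independent variable.

\paragraph{Reduction to free walks.}
Conditions (T1) and (T2) each concern two objects, joints or bars. In any connector we can find two consecutive bars such that neither they nor their common joint is one of these objects. The sum of two uniform unit vectors has density $1/(8\pi r)$ at distance $0<r<2$, which is bounded when the joint is bent. So, given the pieces, the directions of the remaining bars have a bounded joint density.

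At the cost of a constant factor, we may therefore estimate probabilities in a simpler model. Each piece has free random walks of bounded length attached at its connecting ends. Call a piece with its walks a \emph{unit}. Different units are independent.

\paragraph{Bad events.}
Restrict the equation of one comb's paraboloid to a ruling of another comb. By (GP) and compactness, the result is a polynomial of degree at most two that is bounded away from the zero polynomial. So for $\rho\ge\delta$, the part of a tooth within $\rho$ of that paraboloid is covered by two intervals of length $O(\sqrt\rho)$. Because the teeth of a comb are spaced more than $19\delta$ apart,
\begin{equation}\label{eq:count}
\text{only $O(\sqrt\rho/\delta)$ teeth can come within $\rho$ of a given tooth.}
\end{equation}

For each tooth, let the \emph{first kind} of bad event be that one of its ends lies within $\delta^{0.1}$ of the paraboloid of another comb, or of the line of a fixed bar. Since $\ell_j$ is uniform, this has probability $o(1)$ as $\delta\to0$.

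Call pieces and connectors \emph{parts}. For each pair of parts, possibly equal, the \emph{second kind} of bad event is that they violate (T1) or (T2), although no tooth among or adjacent to them has a bad event of the first kind.

Each event involves boundedly many variables, and each variable affects boundedly many parts. It therefore suffices to fix a unit and show that its probabilities of violation with all units sum to $o(1)$.

Up to congruence there are finitely many kinds of piece, and a unit is almost surely noncrossing. So violations within one unit have probability $o(1)$. For a joint $x$ and a bar $b$ in different units, let $Z$ be the distance from $x$ to the line of $b$. There are three cases.
\begin{enumerate}
\item \emph{The joint $x$ is produced by a walk.} Given its predecessor, it is uniform on a unit sphere. The part of such a sphere within $\rho$ of a line has area $O(\rho^{3/2})$. Thus $\Pr(Z\le\rho)=O(\rho^{3/2})$.

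\item \emph{The joint $x$ belongs to a piece, and $b$ is a step of a walk, starting at $y$.} Since the direction of $b$ is uniform,
\[
\Pr(Z\le\rho)\le\mathbb E\min\bigl(1,\ \rho^2/|x-y|^2\bigr).
\]
If $y$ is produced by a walk, then $\Pr(|x-y|\le r)=O(r^2)$, so the bound is $O(\rho^{3/2})$. If $x$ and $y$ belong to pieces and one of them is fixed, it is $O(\rho^2)$ by (GP). If both are ends of teeth, averaging over $\ell_j$ gives $O(\rho)$. When those teeth cannot come within $\delta^{0.4}$ of each other, we also have the bound $\rho^2\delta^{-0.8}$.

\item \emph{Both $x$ and $b$ belong to pieces.} If they belong to teeth of one comb whose indices differ by $m$, then $Z\ge19m\delta$. Otherwise $Z\ge\delta^{0.1}/2$, by (GP) and the absence of bad events of the first kind.
\end{enumerate}

For (T1), take $\rho=10\delta$. Case 3 contributes nothing. By \eqref{eq:count}, only $O(\delta^{-0.8})$ teeth can come within $\delta^{0.4}$ of a given tooth. The total over all units is therefore
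\[
O\bigl(\delta^{-1}\cdot\delta^{1.2}+\delta^{-0.8}\cdot\delta\bigr)=o(1).
\]

For (T2), put $g=\delta^{1.9}$. Suppose first that one of the two bars is a step of a walk, starting at $x$, and call the other $b$. Their determinant is the scalar product of a uniform unit vector with a vector of length $Z$. So $\Pr(|G|<g)\le\mathbb E\min(1,g/Z)$. In Cases 1 and 2 we have $\Pr(Z\le\rho)=O(\rho)$, so this is $O(g\log(1/g))$. In Case 3 it is $O(g/(m\delta))$ or $O(g\delta^{-0.1})$. The total over all units is $O(\delta^{0.8})$.

Suppose finally that both bars belong to pieces. Two fixed bars are never close, and neither are two teeth of one comb. In any other close pair, one bar is a tooth. By (GP) and compactness, the directions of the pair are bounded away from parallel. The determinant is then an affine function of that tooth's translation $w_j$, with gradient bounded below. Hence $\Pr(|G|<g)=O(g/\delta)$. By \eqref{eq:count}, the total for a given tooth is $O(\delta^{-1/2}g/\delta)=o(1)$. For a fixed piece these last events need not be summed, since they involve only the variables of the teeth.

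The Local Lemma now gives $\delta$-tidy strands for all small $\delta$. They are noncrossing by Lemma~\ref{lem:tidy}. They satisfy Property 1 of Theorem~\ref{thm:nest} by construction, and Property 3 by Lemma~\ref{lem:rigid}. This proves the Nest Theorem.\qed

\section{Open Problems}

For unknots we obtain only a homotopy retract, because doubling a chain destroys tidiness. Does every finite connected complex have the homotopy type of the motion space of an equilateral unknot? One can ask the same for any fixed knot type.

We have made no attempt to limit the number of bars. How long must a unit chain be before its motion space has, say, $3$-torsion in its homology? How does the length needed to draw a fixed curve grow with $1/\eps$?

Finally, all of our chains lie outside the component of the straight chain. How complicated can the topology of that one component be?

\end{document}
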